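\documentclass[reqno,11pt]{amsart}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ddb}{\partial\bar{\partial}}

\begin{document}

\title[Massey blow-up formula and formality]{Massey blow-up formula and bimeromorphic non-invariance of formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

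\begin{abstract}
We determine the dimensions in which formality is a bimeromorphic invariant of compact complex manifolds.
The tool is a blow-up formula, valid in every codimension, which expresses Massey products with the exceptional divisor through functional cup products of the center.
It shows that the invariance, true for surfaces, already fails for threefolds.
We also construct, in each dimension $n\geq4$, a simply connected $\ddb$-manifold with a non-formal blow-up, and this bound on $n$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A manifold is \emph{formal} if its de Rham algebra can be joined to its cohomology algebra by a chain of quasi-isomorphisms.
Deligne-Griffiths-Morgan-Sullivan \cite{DGMS75} proved that every \emph{$\ddb$-manifold}, that is, every compact complex manifold satisfying the $\ddb$-Lemma, is formal.
They also proved that the $\ddb$-Lemma descends along modifications.
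Hence a compact complex manifold bimeromorphic to a K\"ahler one is formal, although it need not be K\"ahler itself.
Within the class $\mathcal{C}$ of Fujiki, formality is therefore shared by all bimeromorphic models.

Outside this class, the two directions of a blow-up $\tilde X\rightarrow X$ behave differently.
By a theorem of Milivojevi\'c-Stelzig-Zoller \cite{MSZ23}, if $\tilde X$ is formal then so is $X$.
The other direction has mostly been studied for symplectic blow-ups.
Babenko-Taimanov \cite{BT00} and Rudyak-Tralle \cite{RT00} showed that a Massey product on the center produces one on the blow-up when the codimension is large enough,
and Lambrechts-Stanley \cite{LS08} described the rational homotopy type of the blow-up in a stable range of codimensions.
Complex examples of large dimension can be extracted from \cite{BT00}, for instance by placing a Kodaira surface in the product of a Calabi-Eckmann threefold with a projective space.
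This approach cannot reach threefolds, where every center is a point or a curve and so is formal.
Moreover, the ambient manifold just mentioned does not satisfy the $\ddb$-Lemma.

Alessandrini \cite{Ale17} asked whether the $\ddb$-Lemma itself passes to modifications.
S.~Yang-X.~Yang \cite[Theorem 1.3]{YY20} proved that it is a bimeromorphic invariant of threefolds, and Liu-Rao \cite{LR26} recently found counterexamples in all dimensions $n\geq4$.
The obstruction used in \cite{LR26} is additive, and it does not decide whether the main homotopical consequence of the $\ddb$-Lemma survives.
This leaves the following problem, for which we know no answer in the literature.

\begin{prob}\label{problem}
In which dimensions is formality a bimeromorphic invariant of compact complex manifolds?
Is a compact complex manifold formal as soon as it is bimeromorphic to a $\ddb$-manifold?
\end{prob}

Our approach is to look for non-formality in the embedding of the center, instead of in the center itself.
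Throughout, $H^{\bullet}$ denotes real de Rham cohomology.
Let $i:Z\hookrightarrow X$ be a submanifold, and let $a\in H^{p}(X)$ and $b\in H^{q}(X)$ satisfy $ab=0$ and $i^{\ast}a=0$.
Steenrod \cite{Ste49} attached to these data a \emph{functional cup product}, represented by a class $\mu\in H^{p+q-1}(Z)$ (see Definition \ref{functional}).
We prove the following formula.

\begin{thm}\label{Thm1}
Let $X$ be a compact complex manifold, and let $i:Z\hookrightarrow X$ be a closed complex submanifold, possibly disconnected, of pure codimension $r\geq2$ and with normal bundle $N$.
Let $\pi:\tilde X\rightarrow X$ be the blow-up along $Z$ and $e\in H^{2}(\tilde X)$ the class of the exceptional divisor.
For $a,b,\mu$ as above, the Massey product $\langle e,\pi^{\ast}a,\pi^{\ast}b\rangle$ is defined, and it is trivial if and only if
\begin{equation}\label{criterion}
\mu\in i^{\ast}H^{\bullet}(X)+H^{\bullet}(Z)\cdot i^{\ast}b+c_{r-1}(N)\cdot\bigl\{y\in H^{\bullet}(Z)\mid i_{\ast}y\in H^{\bullet}(X)\cdot b\bigr\}.
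\end{equation}
\end{thm}

The class $\mu$ may violate \eqref{criterion} even when $Z$ consists of rational curves.
This leads to a complete answer to the first question in Problem \ref{problem}, for each value of the first Betti number separately.

\begin{thm}\label{Thm2}
Let $n\geq1$ and $m\geq0$.
Formality is a bimeromorphic invariant of compact complex $n$-folds with $b_{1}=m$ if and only if $n\leq2$ or $(n,m)=(3,0)$.
\end{thm}

The simplest counterexample comes from a complex structure on $S^{1}\times S^{2}\times S^{3}$, which becomes non-formal after four rational curves are blown up.
The second question also has a negative answer, and again we find the exact range of dimensions.

\begin{thm}\label{Thm3}
\begin{itemize}
\item[(i)] For every $n\geq4$ there exist a simply connected $\ddb$-manifold $X$ of dimension $n$ and a connected submanifold $Z\subset X$ of codimension two such that the blow-up of $X$ along $Z$ carries a non-trivial triple Massey product. In particular, this blow-up is not formal.
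\item[(ii)] For $n\leq3$, every compact complex $n$-fold bimeromorphic to a $\ddb$-manifold is formal.
\end{itemize}
\end{thm}

Part (i) strengthens the counterexample of Liu-Rao to Alessandrini's question.
As in \cite{LR26}, it rests on a $\ddb$-threefold containing a non-K\"ahler surface.
We need this surface to be elliptic, so we construct the threefold directly, and the proof does not depend on \cite{LR26}.
Part (ii) follows at once from \cite{DGMS75,YY20} and is included to show that (i) is sharp.

The paper is arranged as follows.
Section \ref{Prelim} collects what we need on formality and on the cohomology of blow-ups.
Theorem \ref{Thm1} is proved in Section \ref{formula}.
Section \ref{threefolds} treats surfaces and threefolds.
In Section \ref{fourfolds} we prove Theorem \ref{Thm3} and complete the proof of Theorem \ref{Thm2}.
Section \ref{remark} records two remaining questions, and a computation of Dolbeault cohomology is postponed to Appendix \ref{appendix}.

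A related result concerns the bigraded, or strong, notion of formality.
Placini-Stelzig-Zoller \cite{PSZ24} showed that blow-ups can create Aeppli-Bott-Chern-Massey products, even on K\"ahler manifolds.
Those products do not obstruct formality in the usual sense, which is the only one considered here.

\section{Preliminaries}\label{Prelim}

Manifolds are connected, except for centers of blow-ups and exceptional divisors.

\subsection{Formality and Massey products}
Let $\A^{\bullet}(X)$ be the real de Rham algebra of a manifold $X$.
Take classes $x=[\tau]$, $a=[\alpha]$ and $b=[\beta]$ with $xa=0$ and $ab=0$, and write $\tau\wedge\alpha=d\kappa$ and $\alpha\wedge\beta=d\eta$.
The \emph{Massey product} $\langle x,a,b\rangle$ is the class of
\begin{equation}\label{massey}
\kappa\wedge\beta-(-1)^{\deg x}\,\tau\wedge\eta
\end{equation}
in the quotient of $H^{\bullet}(X)$ by the ideal $(x,b)$.
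It is called \emph{trivial} if it vanishes in this quotient.
All Massey products on a formal manifold are trivial (cf. \cite{DGMS75}).
A product of formal manifolds is formal.
A non-trivial Massey product on $X$ remains non-trivial on $X\times X'$, as one sees by restricting to a slice.

\begin{defn}[{\cite{Ste49}}]\label{functional}
Let $i:Z\hookrightarrow X$ be a closed submanifold.
Suppose that $a=[\alpha]\in H^{p}(X)$ and $b=[\beta]\in H^{q}(X)$ satisfy $ab=0$ and $i^{\ast}a=0$.
Write $\alpha\wedge\beta=d\eta$ on $X$ and $i^{\ast}\alpha=d\phi$ on $Z$, and set
$$
\mu:=[\phi\wedge i^{\ast}\beta-i^{\ast}\eta]\in H^{p+q-1}(Z).
$$
The \emph{functional cup product} of $a$ and $b$ along $Z$ is the class of $\mu$ modulo
$$
i^{\ast}H^{p+q-1}(X)+H^{p-1}(Z)\cdot i^{\ast}b.
$$
It does not depend on the choices made.
\end{defn}

To prove formality in low dimensions we use a criterion of Fern\'andez-Mu\~noz \cite{FM05}.
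In their terminology, $X$ is \emph{$s$-formal} if it has a minimal model $(\Lambda V,d)$ with splittings $V^{k}=V^{k}_{0}\oplus V^{k}_{1}$ for $k\leq s$ such that:
\begin{itemize}
\item[(i)] $d$ vanishes on $V^{k}_{0}$ and is injective on $V^{k}_{1}$;
\item[(ii)] each closed element of the ideal of $\Lambda V^{\leq s}$ generated by the $V^{k}_{1}$ is exact in $\Lambda V$.
\end{itemize}

\begin{thm}[{\cite[Theorem 3.1]{FM05}}]\label{FM}
A compact orientable manifold of real dimension $2k$ or $2k-1$ is formal if and only if it is $(k-1)$-formal.
\end{thm}

\begin{lem}\label{one-formal}
Let $f:X'\rightarrow X$ be a smooth map such that $f^{\ast}$ is bijective on $H^{1}$ and injective on $H^{k}$ for all $k\geq2$.
Then $X'$ is $1$-formal if and only if $X$ is $1$-formal.
\end{lem}

\begin{proof}
The subalgebra of a minimal model generated in degree one is a $1$-minimal model $\psi:\Lambda V^{1}\rightarrow\A^{\bullet}(X)$; this means that $\psi$ is bijective on $H^{1}$ and injective on $H^{2}$.
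Such a model is unique up to isomorphism and homotopy \cite{Sul77}.
Thus, for any fixed $\psi$, the manifold $X$ is $1$-formal precisely when $\ker d\subset V^{1}$ has a complement such that $\psi$ maps all closed elements of the ideal it generates to exact forms.
By hypothesis $f^{\ast}\circ\psi$ is a $1$-minimal model of $X'$, and a closed form on $X$ is exact if and only if its pullback is exact.
So the conditions for $X$ and $X'$ coincide.
\end{proof}

\subsection{Cohomologies of blow-ups}
Keep the notation of Theorem \ref{Thm1}.
Let $j:E\hookrightarrow\tilde X$ be the exceptional divisor and $\rho:E=\PP(N)\rightarrow Z$ its projection.
Put $\xi=c_{1}(\mathcal{O}_{E}(1))=-j^{\ast}e$, and define
$$
\sigma_{s}:H^{\bullet}(Z)\rightarrow H^{\bullet+2s+2}(\tilde X),\qquad\sigma_{s}(y)=j_{\ast}(\xi^{s}\rho^{\ast}y).
$$
The de Rham blow-up formula says that
\begin{equation}\label{dR}
\pi^{\ast}+\sum_{s=0}^{r-2}\sigma_{s}:\;H^{k}(X)\oplus\bigoplus_{s=0}^{r-2}H^{k-2s-2}(Z)\longrightarrow H^{k}(\tilde X)
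\end{equation}
is an isomorphism.
This is \cite[Theorem 7.31]{Voi02}, where the K\"ahler hypothesis is needed only for the statement on Hodge structures.
For Dolbeault numbers, Rao-Yang-Yang \cite{RYY19} and Stelzig \cite{Ste21} proved that
\begin{equation}\label{Dol}
h^{p,q}(\tilde X)=h^{p,q}(X)+\sum_{s=1}^{r-1}h^{p-s,q-s}(Z).
\end{equation}
We also use that a surjective holomorphic map between compact complex manifolds of the same dimension induces injections on Dolbeault cohomology \cite{Wel74}.

The next identities are classical. We include the short proof, since no projectivity is assumed.

\begin{lem}\label{relations}
For $x\in H^{\bullet}(X)$ and $y\in H^{\bullet}(Z)$ we have
\begin{equation}\label{products}
e\cdot\pi^{\ast}x=\sigma_{0}(i^{\ast}x),\qquad
e\cdot\sigma_{s}(y)=-\sigma_{s+1}(y),\qquad
\sigma_{s}(y)\cdot\pi^{\ast}x=\sigma_{s}(y\cdot i^{\ast}x),
\end{equation}
and
\begin{equation}\label{key}
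\pi^{\ast}i_{\ast}y=\sum_{k=0}^{r-1}\sigma_{r-1-k}\bigl(c_{k}(N)\,y\bigr).
\end{equation}
\end{lem}

\begin{proof}
The projection formula gives \eqref{products}.
Let $\delta$ be the difference of the two sides of \eqref{key}.
Since $\rho_{\ast}\xi^{s}=0$ for $s<r-1$ and $\rho_{\ast}\xi^{r-1}=1$, we have $\pi_{\ast}\delta=0$.
By \eqref{dR} it follows that $\delta=\sum_{s=0}^{r-2}\sigma_{s}(y_{s})$ for some classes $y_{s}$.
On the other hand, the self-intersection formula yields
$$
j^{\ast}\delta=\Bigl(\sum_{k=0}^{r}\rho^{\ast}c_{k}(N)\,\xi^{r-k}\Bigr)\rho^{\ast}y=0.
$$
Hence $\sum_{s}\xi^{s+1}\rho^{\ast}y_{s}=0$, and all $y_{s}$ vanish by the Leray-Hirsch theorem.
\end{proof}

\section{Blow-up formula of Massey products}\label{formula}

We first represent the Massey product by a form supported near the exceptional divisor, and then compute its indeterminacy from \eqref{dR}.

\begin{prop}\label{representative}
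The product $\langle e,\pi^{\ast}a,\pi^{\ast}b\rangle$ is defined, and it is represented by $\sigma_{0}(\mu)$.
\end{prop}

\begin{proof}
Let $\alpha,\beta,\eta,\phi$ be as in Definition \ref{functional}, and let $W$ be a tubular neighborhood of $Z$.
As $W$ retracts onto $Z$, the form $\alpha|_{W}$ has a primitive.
After adding the pullback of a closed form on $Z$, we may assume that this primitive restricts to $\phi$; we denote it by $\phi$ as well.

Represent $e$ by a Thom form $\tau$ of $E$ with compact support in $\pi^{-1}(W)$.
Then $\kappa=\tau\wedge\pi^{\ast}\phi$ extends by zero to $\tilde X$, and $d\kappa=\tau\wedge\pi^{\ast}\alpha$.
So the Massey product is defined, and its representative \eqref{massey} is
$$
\tau\wedge\pi^{\ast}(\phi\wedge\beta-\eta).
$$
The form $\phi\wedge\beta-\eta$ is closed on $W$, and its restriction to $Z$ represents $\mu$.
The class of the displayed form is therefore $j_{\ast}\rho^{\ast}\mu=\sigma_{0}(\mu)$.
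\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
By Proposition \ref{representative}, we have to decide when $\sigma_{0}(\mu)$ lies in the ideal $I=(e,\pi^{\ast}b)$.
According to \eqref{dR} and \eqref{products}, this ideal is spanned by the classes
$$
\pi^{\ast}(xb),\qquad\sigma_{0}(i^{\ast}x),\qquad\sigma_{0}(y\cdot i^{\ast}b),\qquad\sigma_{s}(y)\quad(1\leq s\leq r-1),
$$
with $x\in H^{\bullet}(X)$ and $y\in H^{\bullet}(Z)$.
Let $J\subset I$ be the sum of the images of $\sigma_{1},\dots,\sigma_{r-2}$; it is zero when $r=2$.
By \eqref{dR}, the map $\pi^{\ast}+\sigma_{0}$ identifies $H^{\bullet}(X)\oplus H^{\bullet}(Z)$ with $H^{\bullet}(\tilde X)/J$.
By \eqref{key},
$$
\sigma_{r-1}(y)\equiv\pi^{\ast}i_{\ast}y-\sigma_{0}\bigl(c_{r-1}(N)\,y\bigr)\pmod J.
$$
Thus $I/J$ consists of the pairs
$$
\bigl(x'b+i_{\ast}y,\;\;i^{\ast}x+y'\cdot i^{\ast}b-c_{r-1}(N)\,y\bigr),
\qquad x,x'\in H^{\bullet}(X),\quad y,y'\in H^{\bullet}(Z).
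$$
The pair $(0,\mu)$ has this form exactly when \eqref{criterion} holds.
\end{proof}

\begin{cor}\label{nonformal}
Suppose that $c_{r-1}(N)=0$ in real cohomology.
Then $\langle e,\pi^{\ast}a,\pi^{\ast}b\rangle$ is non-trivial if and only if the functional cup product of $a$ and $b$ along $Z$ is non-zero.
In that case $\tilde X$ is not formal.
\end{cor}

\begin{rem}
The hypothesis on $N$ holds automatically for $Z\times\{\mathrm{pt}\}\subset X\times\PP^{2}$, whose normal bundle has a trivial summand of rank two.
So every non-zero functional cup product along a complex submanifold of $X$ gives a non-formal blow-up of $X\times\PP^{2}$.
\end{rem}

\section{Formality of surfaces and threefolds}\label{threefolds}

\subsection{Cases of invariance}

\begin{prop}\label{positive}
Formality is a bimeromorphic invariant in complex dimension at most two.
Every compact complex threefold with $b_{1}=0$ is formal.
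\end{prop}

\begin{proof}
Bimeromorphic curves are isomorphic.
A bimeromorphic map of compact complex surfaces factors into blow-ups and blow-downs of points; this is the classical case of the Weak Factorization Theorem \cite[Theorem 0.3.1]{AKMW02}.
By \eqref{dR}, a blow-up satisfies the hypotheses of Lemma \ref{one-formal}.
Hence $1$-formality is a bimeromorphic invariant of surfaces, and by Theorem \ref{FM} so is formality.

If $b_{1}=0$, the minimal model has $V^{1}=0$, and then $d$ vanishes on $V^{2}$.
Such a manifold is $2$-formal, so Theorem \ref{FM} gives the second assertion.
\end{proof}

\subsection{Schottky threefolds}\label{schottky}
We recall the twistor spaces of the standard conformally flat structures on connected sums of copies of $S^{1}\times S^{3}$ (cf. \cite{AHS78,SV03}), and we choose four lines in each of them.
Write the points of $\PP^{3}$ as $[z:w]$ with $z,w\in\C^{2}$, and put
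$$
\Omega=\{[z:w]\mid z\neq0,\ w\neq0\},\qquad g[z:w]=[z:4w],\qquad M_{1}=\Omega/\langle g\rangle.
$$
The threefold $M_{1}$ is diffeomorphic to $S^{1}\times S^{2}\times S^{3}$.
Consider the lines $\ell_{k}=\{[z:A_{k}z]\}\subset\Omega$ given by
$$
A_{0}=\mathrm{diag}(1,1),\quad A_{1}=\mathrm{diag}(1,2),\quad A_{2}=\mathrm{diag}(2,2),\quad A_{3}=\mathrm{diag}(2,4).
$$
The intersection $\ell_{k}\cap g^{\nu}\ell_{k'}$ is the projectivized kernel of $A_{k}-4^{\nu}A_{k'}$.
Comparing diagonal entries, we find that up to translation by $g$ the only non-empty intersections of two different lines $g^{\nu}\ell_{k}$ are the four points
\begin{equation}\label{incidence}
\ell_{0}\cap\ell_{1},\qquad\ell_{1}\cap\ell_{2},\qquad\ell_{2}\cap\ell_{3},\qquad\ell_{3}\cap g\ell_{0}.
\end{equation}

Identify $\C^{2}$ with the quaternions $\HH$, scalars acting on the right, and let
$$
\varpi:\PP^{3}\rightarrow S^{4}=\HH\cup\{\infty\},\qquad[z:w]\mapsto wz^{-1}
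$$
be the twistor fibration.
The group $\mathrm{GL}(2,\HH)/\R^{\ast}$ of orientation-preserving M\"obius transformations acts holomorphically on $\PP^{3}$, and $\varpi$ is equivariant.
The element $g$ acts on $\HH$ as multiplication by $4$.

Fix $m\geq1$.
In the shell $\{x\in\HH\mid1<|x|<4\}$ choose pairwise disjoint closed round balls $B_{2}^{\pm},\dots,B_{m}^{\pm}$ which avoid all the sets $\varpi(g^{\nu}\ell_{k})$.
This is possible because only finitely many of these compact sets meet the shell, and each has real dimension at most two.
For $2\leq l\leq m$ choose an orientation-preserving M\"obius transformation $g_{l}$ taking the complement of $B_{l}^{-}$ onto the interior of $B_{l}^{+}$.
Then $\Gamma=\langle g,g_{2},\dots,g_{m}\rangle$ is a Schottky group, free of rank $m$.
It acts freely and properly on its domain of discontinuity $U\subset S^{4}$, with quotient $\Sigma_{m}=\#_{m}(S^{1}\times S^{3})$.
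We obtain a compact complex threefold
$$
M_{m}=\varpi^{-1}(U)/\Gamma,
$$
which is an $S^{2}$-bundle over $\Sigma_{m}$.

The open set $\Omega^{\circ}=\Omega\setminus\bigcup_{\nu,l}\varpi^{-1}(g^{\nu}B_{l}^{\pm})$ lies in $\varpi^{-1}(U)$, and it is disjoint from its translates by elements of $\Gamma\setminus\langle g\rangle$.
Hence $\Omega^{\circ}/\langle g\rangle$ embeds in $M_{m}$.
By \eqref{incidence}, the lines $\ell_{k}$ map isomorphically onto curves $L_{0},L_{1},L_{2},L_{3}\subset M_{m}$ which form a quadrilateral.
Opposite sides are disjoint, and adjacent sides meet at one point with distinct tangent lines.

\begin{lem}\label{M-formal}
The threefold $M_{m}$ is formal.
Moreover $b_{1}(M_{m})=m$, and $H^{2}(M_{m})$ is spanned by $c_{1}(M_{m})$.
\end{lem}

\begin{proof}
The class $c=c_{1}(M_{m})$ has degree $4$ on the fibers, which are images of lines.
By the Leray-Hirsch theorem, $H^{\bullet}(M_{m})$ is a free $H^{\bullet}(\Sigma_{m})$-module with basis $1,c$.
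Since $H^{2}(\Sigma_{m})=0$, this gives the last two assertions.
It also shows that $c^{2}$ is the pullback of a class $v\in H^{4}(\Sigma_{m})$.

There is a smooth map from $\Sigma_{m}$ to the plane with $m$ punctures which is an isomorphism on fundamental groups.
The punctured plane has no cohomology above degree one, so it is $1$-formal.
By Lemma \ref{one-formal} and Theorem \ref{FM}, $\Sigma_{m}$ is formal.
Take a minimal model $\mathcal{M}\rightarrow\A^{\bullet}(\Sigma_{m})$, a quasi-isomorphism $\psi:\mathcal{M}\rightarrow H^{\bullet}(\Sigma_{m})$ and a cocycle $\tilde v\in\mathcal{M}$ representing $v$.
Consider
$$
\mathcal{M}'=\mathcal{M}\otimes\Lambda(x,y),\qquad\deg x=2,\quad\deg y=3,\quad dx=0,\quad dy=x^{2}-\tilde v.
$$
Its cohomology is free over $H^{\bullet}(\mathcal{M})$ with basis $1,x$.
Sending $x$ to a form representing $c$, and $y$ to a primitive of the image of $x^{2}-\tilde v$, we get a quasi-isomorphism $\mathcal{M}'\rightarrow\A^{\bullet}(M_{m})$.
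Sending $y$ to zero, we get a quasi-isomorphism from $\mathcal{M}'$ to the algebra $H^{\bullet}(\Sigma_{m})[x]/(x^{2}-\psi(\tilde v))$ with zero differential.
Thus $M_{m}$ is formal.
\end{proof}

\subsection{Blow-up of the quadrilateral}
Let $X\rightarrow M_{m}$ be the blow-up along $L_{1}\sqcup L_{3}$, with exceptional divisors $D_{1}$ and $D_{3}$.
Let $C_{0},C_{2}\subset X$ be the strict transforms of $L_{0},L_{2}$, and let $i:Z=C_{0}\sqcup C_{2}\hookrightarrow X$ be the inclusion.

\begin{prop}\label{threefold-example}
The blow-up of $X$ along $Z$ carries a non-trivial triple Massey product.
\end{prop}

\begin{proof}
We check the hypotheses of Corollary \ref{nonformal} in two steps.

\smallskip\noindent\textbf{Step 1: the indeterminacy.}
Each of $C_{0},C_{2}$ meets each of $D_{1},D_{3}$ transversally at a single point, and $c_{1}(M_{m})$ has degree $4$ on $L_{0}$ and $L_{2}$.
So $c_{1}(X)$ has degree $4-2=2$ on the rational curves $C_{0}$ and $C_{2}$.
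By adjunction their normal bundles have degree zero, that is, $c_{1}(N)=0$.

By Lemma \ref{M-formal} and \eqref{dR}, the space $H^{2}(X)$ is spanned by the pullback of $c_{1}(M_{m})$ and the classes $[D_{1}],[D_{3}]$.
Consequently every class in $H^{2}(X)$ has the same degree on $C_{0}$ as on $C_{2}$.
The class
$$
b=[D_{1}]-[D_{3}]
$$
satisfies $i^{\ast}b=0$, and $i^{\ast}a=0$ for every $a\in H^{1}(X)$.
It is therefore enough to find $a\in H^{1}(X)$ with $ab=0$ and $\int_{C_{0}}\mu\neq\int_{C_{2}}\mu$.

\smallskip\noindent\textbf{Step 2: the functional cup product.}
Using a partition of unity, choose a smooth real function $u$ on $\varpi^{-1}(U)$ with
$$
u\circ g=u+1,\qquad u\circ g_{l}=u\quad(2\leq l\leq m).
$$
Then $du$ descends to $M_{m}$.
Let $\alpha$ be its pullback to $X$, and set $a=[\alpha]$.
A small neighborhood of $\ell_{k}$ maps isomorphically onto a neighborhood of $L_{k}$.
So $u$ defines a primitive $u_{k}$ of $\alpha$ on the preimage $T_{k}\subset X$ of the latter neighborhood.
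The differences $u_{k}-u_{k'}$ are locally constant.
By \eqref{incidence},
\begin{equation}\label{jumps}
\begin{aligned}
u_{0}-u_{1}&=0\ \text{ at }C_{0}\cap D_{1},&\qquad u_{2}-u_{1}&=0\ \text{ at }C_{2}\cap D_{1},\\
u_{0}-u_{3}&=-1\ \text{ at }C_{0}\cap D_{3},&\qquad u_{2}-u_{3}&=0\ \text{ at }C_{2}\cap D_{3}.
\end{aligned}
\end{equation}

For $k=1,3$ choose a Thom form $\tau_{k}$ of $D_{k}$ with compact support in $T_{k}$.
We take the support so close to $D_{k}$ that, for $k'=0,2$, it meets $C_{k'}$ only in the connected component of $C_{k'}\cap T_{k}$ containing the point $C_{k'}\cap D_{k}$.
Put
$$
\beta=\tau_{1}-\tau_{3},\qquad\eta=u_{1}\tau_{1}-u_{3}\tau_{3}.
$$
Then $[\beta]=b$ and $d\eta=\alpha\wedge\beta$, so $ab=0$.
As a primitive $\phi$ of $i^{\ast}\alpha$ we take $u_{k'}$ on $C_{k'}$.
This gives
$$
\int_{C_{k'}}\mu=\int_{C_{k'}}(u_{k'}-u_{1})\,\tau_{1}-\int_{C_{k'}}(u_{k'}-u_{3})\,\tau_{3}.
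$$
Since $\int_{C_{k'}}\tau_{k}=1$, we conclude from \eqref{jumps} that $\int_{C_{0}}\mu=1$ and $\int_{C_{2}}\mu=0$.
\end{proof}

\section{Non-formal blow-ups of \texorpdfstring{$\ddb$}{ddbar}-manifolds}\label{fourfolds}

We shall recognize $\ddb$-manifolds by the following standard observation.

\begin{lem}\label{diagonal}
A compact complex manifold with $h^{p,q}=0$ for all $p\neq q$ satisfies the $\ddb$-Lemma, and its odd Betti numbers vanish.
\end{lem}

\begin{proof}
The first page of the Fr\"olicher spectral sequence lies in even total degrees.
So the sequence degenerates there and the odd cohomology is zero.
The Hodge filtration on $H^{2p}\otimes\C$ has $F^{p}$ equal to the whole space and $F^{p+1}=0$, hence it defines a pure Hodge structure of weight $2p$.
Degeneration and purity together are equivalent to the $\ddb$-Lemma \cite[(5.21)]{DGMS75}.
\end{proof}

\subsection{A threefold containing an elliptic Hopf surface}\label{quotient}
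We resolve a finite quotient of a manifold which does not satisfy the $\ddb$-Lemma.
This way of producing $\ddb$-manifolds was used by Angella-Suwa-Tardini-Tomassini \cite{ASTT20} for the Iwasawa manifold.

The map $[z:w]\mapsto([z],[w])$ makes $M_{1}$ a principal bundle over $Q=\PP^{1}\times\PP^{1}$, with fiber the elliptic curve $\C^{\ast}/4^{\Z}$.
The involution $\iota[z:w]=[w:z]$ of $\Omega$ satisfies $\iota g\iota=g^{-1}$.
So it acts on $M_{1}$, covering the exchange of the factors of $Q$.
Fix $o\in\PP^{1}$, let $S$ be the blow-up of $Q$ at $(o,o)$, and let
$$
f:P=M_{1}\times_{Q}S\longrightarrow S
$$
be the induced bundle.
The involution lifts to $S$ and to $P$.

On $S$ it fixes the strict transform of the diagonal and one further point of the exceptional curve.
The fiber of $f$ over any of these fixed points consists of the classes $[z:tz]$ with $t\in\C^{\ast}/4^{\Z}$.
There $\iota$ acts by $t\mapsto t^{-1}$, fixing $t=\pm1,\pm2$.
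Thus the fixed locus of $\iota$ in $P$ is the disjoint union of four rational curves and four points.
Let $\tilde P$ be the blow-up of $P$ along this locus.
Since $\iota$ acts as $-1$ on the normal bundle of the locus, its fixed locus in $\tilde P$ is the exceptional divisor.
Hence
$$
Y=\tilde P/\langle\iota\rangle
$$
is a smooth compact complex threefold.
The proof of the next lemma is given in Appendix \ref{appendix}.

\begin{lem}\label{invariants}
For $p\neq q$ the $\iota$-invariant part of $H^{p,q}_{\db}(P)$ is zero.
\end{lem}

\begin{prop}\label{Y}
The threefold $Y$ is simply connected, and $h^{p,q}(Y)=0$ for $p\neq q$.
It contains the Hopf surface $(\C^{2}\setminus\{0\})/4^{\Z}$ as a closed submanifold.
\end{prop}

\begin{proof}
Let $p\neq q$.
The centers of $\tilde P\rightarrow P$ are points and rational curves.
By \eqref{Dol}, the injective and equivariant map $H^{p,q}_{\db}(P)\rightarrow H^{p,q}_{\db}(\tilde P)$ is therefore bijective.
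The space $H^{p,q}_{\db}(Y)$ injects into the invariant part of $H^{p,q}_{\db}(\tilde P)$, so it vanishes by Lemma \ref{invariants}.

The manifold $\Omega$ is the complement of two lines in $\PP^{3}$, so it is simply connected.
The same holds for $\hat P=\Omega\times_{M_{1}}\tilde P$, which is obtained from $\Omega$ by blow-ups with smooth centers.
Now $Y$ is the quotient of $\hat P$ by a proper action of the infinite dihedral group generated by $\iota$ and $g\iota$.
Both generators have fixed points, lying over the points $[z:z]$ and $[z:2z]$ respectively.
By Armstrong's theorem \cite{Arm68}, the fundamental group of such an orbit space is the quotient of the acting group by the subgroup generated by the elements with fixed points.
Hence $\pi_{1}(Y)=1$.

Finally, let $F\subset S$ be the strict transform of $\{o\}\times\PP^{1}$.
Choosing a vector $z$ which represents $o$ and using the coordinate $w$, we identify $f^{-1}(F)$ with $(\C^{2}\setminus\{0\})/4^{\Z}$.
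The curves $F$ and $\iota(F)$ are disjoint, because $(o,o)$ has been blown up.
So $f^{-1}(F)$ is disjoint from its image under $\iota$, and it embeds in $Y$.
\end{proof}

\subsection{Blow-up of the graph of the Hopf fibration}

\begin{proof}[Proof of Theorem \ref{Thm3}]
(i) Suppose first that $n=4$, and set $X=Y\times\PP^{1}$.
By Proposition \ref{Y}, the K\"unneth formula and Lemma \ref{diagonal}, $X$ is a simply connected $\ddb$-manifold with $H^{3}(X)=0$.
Let $Z\subset Y$ be the Hopf surface of Proposition \ref{Y}, and let $\varphi:Z\rightarrow\PP^{1}$, $w\mapsto[w]$, be its elliptic fibration.
We embed $Z$ in $X$ as the graph of $\varphi$:
$$
i:Z\hookrightarrow X,\qquad i(x)=(x,\varphi(x)).
$$
The codimension is two.
As $Z$ is diffeomorphic to $S^{1}\times S^{3}$, we have $H^{2}(Z)=0$, and in particular $c_{1}(N)=0$.

Let $\omega$ be the pullback to $X$ of an area form of total mass one on $\PP^{1}$, and take $a=b=[\omega]$.
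Since $\omega\wedge\omega=0$, we may choose $\eta=0$ in Definition \ref{functional}.
Writing $i^{\ast}\omega=d\phi$, we get
$$
\mu=[\phi\wedge d\phi]\in H^{3}(Z).
$$
The restriction of $\varphi$ to the unit sphere $S^{3}\subset Z$ is the Hopf map.
By Whitehead's integral formula, $\int_{S^{3}}\mu$ is its Hopf invariant, which is $\pm1$ (cf. \cite[\S17]{BT82}).
Thus $\mu\neq0$.
The indeterminacy $i^{\ast}H^{3}(X)+H^{1}(Z)\cdot i^{\ast}b$ is zero, because $H^{3}(X)=0$ and $i^{\ast}b=0$.
By Corollary \ref{nonformal}, the product $\langle e,\pi^{\ast}a,\pi^{\ast}a\rangle$ on the blow-up $\tilde X$ is non-trivial.

For $n>4$ we blow up $X\times\PP^{n-4}$ along $Z\times\PP^{n-4}$.
The ambient manifold is again simply connected and satisfies the hypothesis of Lemma \ref{diagonal}.
The blow-up is $\tilde X\times\PP^{n-4}$, on which the Massey product remains non-trivial.

(ii) In dimension three the $\ddb$-Lemma is a bimeromorphic invariant \cite[Theorem 1.3]{YY20}, and $\ddb$-manifolds are formal \cite{DGMS75}.
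In dimension at most two we combine the latter fact with Proposition \ref{positive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
If $n\leq2$ or $(n,m)=(3,0)$, the invariance is Proposition \ref{positive}.
Two cases remain.

\smallskip\noindent\textbf{Case 1: $n\geq3$ and $m\geq1$.}
The manifold $M_{m}\times\PP^{n-3}$ is formal and has $b_{1}=m$, by Lemma \ref{M-formal}.
It is bimeromorphic to the product of $\PP^{n-3}$ with the threefold of Proposition \ref{threefold-example}, and this product is not formal.

\smallskip\noindent\textbf{Case 2: $n\geq4$ and $m=0$.}
The manifold $X$ of Theorem \ref{Thm3}\,(i) is formal and simply connected, and it has a non-formal blow-up.
\end{proof}

\section{Concluding remark}\label{remark}

In both constructions the center is formal: it is a pair of rational curves in Proposition \ref{threefold-example}, and it is $S^{1}\times S^{3}$ in the fourfold of Theorem \ref{Thm3}.
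The Massey products detect two phenomena which cannot occur in the class $\mathcal{C}$.
The first is a cycle of rational curves carrying a non-zero period of a closed $1$-form.
The second is a meromorphic function with non-zero Hopf invariant on a compact submanifold.

Theorem \ref{Thm1} concerns triple products with the exceptional class, so it gives only a necessary condition for a blow-up to be formal.
Also, all our modifications add divisors.
The following questions are not settled here.

\begin{prob}
Which compact complex manifolds have only formal bimeromorphic models?
Is formality preserved by bimeromorphic maps which are isomorphisms in codimension one?
\end{prob}

\appendix
\section{Dolbeault cohomology of \texorpdfstring{$P$}{P}}\label{appendix}

We use the notation of Section \ref{quotient}.
The function $\chi=\log(|w|^{2}/|z|^{2})$ on $\Omega$ changes by a constant under $g$ and changes sign under $\iota$.
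Hence $\theta=\partial\chi$ and $\bar\theta=\db\chi$ define forms on $P$ with
$$
\iota^{\ast}\theta=-\theta,\qquad\iota^{\ast}\bar\theta=-\bar\theta,\qquad\db\bar\theta=0,\qquad\db\theta=f^{\ast}\gamma.
$$
Here $\gamma$ is a closed $(1,1)$-form on $S$.
It represents a non-zero multiple of $c=h_{2}-h_{1}$, where $h_{1},h_{2}$ are the pullbacks of the point classes of the two factors of $Q$.
On a fiber of $f$ with coordinate $t\in\C^{\ast}/4^{\Z}$ we have $\theta=dt/t$.
The following model is standard for principal torus bundles.

\begin{lem}\label{model}
The natural map $\A^{\bullet,\bullet}(S)\otimes\Lambda(\theta,\bar\theta)\rightarrow\A^{\bullet,\bullet}(P)$ induces an isomorphism on $\db$-cohomology.
\end{lem}

\begin{proof}
We have $f_{\ast}\mathcal{O}_{P}=\mathcal{O}_{S}$.
The line bundle $R^{1}f_{\ast}\mathcal{O}_{P}$ is trivialized by $\bar\theta$, whose class is non-zero on every fiber, and the other direct images vanish.
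So for each holomorphic vector bundle $\mathcal{V}$ on $S$, the map
\begin{equation}\label{leray}
\A^{0,\bullet}(S,\mathcal{V})\otimes\Lambda(\bar\theta)\longrightarrow\A^{0,\bullet}(P,f^{\ast}\mathcal{V})
\end{equation}
comes from a quasi-isomorphism of complexes of fine sheaves on $S$.
It is therefore a quasi-isomorphism.

Contraction with the vertical field $t\,\partial/\partial t$ gives an exact sequence
$$
0\rightarrow f^{\ast}\Omega_{S}^{p}\rightarrow\Omega^{p}_{P}\rightarrow f^{\ast}\Omega_{S}^{p-1}\rightarrow0.
$$
In the source of the map in the statement, consider the subcomplex of terms without $\theta$ and the corresponding quotient.
In holomorphic degree $p$, they map to the Dolbeault complexes of the two outer terms by \eqref{leray}, with $\mathcal{V}=\Omega^{p}_{S}$ and $\mathcal{V}=\Omega^{p-1}_{S}$.
The Five Lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{invariants}]
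Let $K$ and $R$ be the kernel and the cokernel of multiplication by $c$ on $H^{\bullet,\bullet}_{\db}(S)$.
By Lemma \ref{model}, $H^{\bullet,\bullet}_{\db}(P)$ has an $\iota$-stable filtration with graded pieces
$$
R,\qquad\theta K,\qquad\bar\theta R,\qquad\bar\theta\theta K.
$$
The cohomology of the rational surface $S$ lies in bidegrees $(k,k)$.
So only $\theta K$ and $\bar\theta R$ contribute when $p\neq q$.
Their invariant parts come from the anti-invariant parts of $K$ and $R$.
The involution exchanges $h_{1}$ and $h_{2}$ and fixes the class of the exceptional curve, so the anti-invariant part of $H^{\bullet,\bullet}_{\db}(S)$ is the line $\C c$.
The class $c$ is zero in $R$, and it does not lie in $K$ because $\int_{S}c^{2}=-2$.
Both anti-invariant parts therefore vanish.
\end{proof}

\begin{thebibliography}{AKMW02}

\bibitem[AKMW02]{AKMW02} D. Abramovich, K. Karu, K. Matsuki, J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002), 531--572.

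\bibitem[Ale17]{Ale17} L. Alessandrini, \emph{Proper modifications of generalized $p$-K\"ahler manifolds}, J. Geom. Anal. 27 (2017), 947--967.

\bibitem[ASTT20]{ASTT20} D. Angella, T. Suwa, N. Tardini, A. Tomassini, \emph{Note on Dolbeault cohomology and Hodge structures up to bimeromorphisms}, Complex Manifolds 7 (2020), 194--214.

\bibitem[Arm68]{Arm68} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968), 299--301.

\bibitem[AHS78]{AHS78} M. F. Atiyah, N. J. Hitchin, I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A 362 (1978), 425--461.

\bibitem[BT00]{BT00} I. K. Babenko, I. A. Taimanov, \emph{Massey products in symplectic manifolds}, Sb. Math. 191 (2000), 1107--1146.

\bibitem[BT82]{BT82} R. Bott, L. W. Tu, \emph{Differential forms in algebraic topology}, Graduate Texts in Mathematics 82, Springer, 1982.

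\bibitem[DGMS75]{DGMS75} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975), 245--274.

\bibitem[FM05]{FM05} M. Fern\'andez, V. Mu\~noz, \emph{Formality of Donaldson submanifolds}, Math. Z. 250 (2005), 149--175.

\bibitem[LS08]{LS08} P. Lambrechts, D. Stanley, \emph{The rational homotopy type of a blow-up in the stable case}, Geom. Topol. 12 (2008), 1921--1993.

\bibitem[LR26]{LR26} W. Liu, S. Rao, \emph{Bimeromorphic invariance of $\ddb$-property and blow-up formulae I: counterexamples and derived category approach}, arXiv:2609.23469.

\bibitem[MSZ23]{MSZ23} A. Milivojevi\'c, J. Stelzig, L. Zoller, \emph{Formality is preserved under domination}, arXiv:2306.12364.

\bibitem[PSZ24]{PSZ24} G. Placini, J. Stelzig, L. Zoller, \emph{Nontrivial Massey products on compact K\"ahler manifolds}, arXiv:2404.09867.

\bibitem[RYY19]{RYY19} S. Rao, S. Yang, X. Yang, \emph{Dolbeault cohomologies of blowing up complex manifolds}, J. Math. Pures Appl. 130 (2019), 68--92.

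\bibitem[RT00]{RT00} Y. Rudyak, A. Tralle, \emph{On Thom spaces, Massey products, and nonformal symplectic manifolds}, Int. Math. Res. Not. (2000), 495--513.

\bibitem[SV03]{SV03} J. Seade, A. Verjovsky, \emph{Complex Schottky groups}, Ast\'erisque 287 (2003), 251--272.

\bibitem[Ste49]{Ste49} N. E. Steenrod, \emph{Cohomology invariants of mappings}, Ann. of Math. 50 (1949), 954--988.

\bibitem[Ste21]{Ste21} J. Stelzig, \emph{The double complex of a blow-up}, Int. Math. Res. Not. (2021), 10731--10744.

\bibitem[Sul77]{Sul77} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.

\bibitem[Voi02]{Voi02} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\bibitem[Wel74]{Wel74} R. O. Wells, Jr., \emph{Comparison of de Rham and Dolbeault cohomology for proper surjective mappings}, Pacific J. Math. 53 (1974), 281--300.

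\bibitem[YY20]{YY20} S. Yang, X. Yang, \emph{Bott-Chern blow-up formulae and the bimeromorphic invariance of the $\ddb$-Lemma for threefolds}, Trans. Amer. Math. Soc. 373 (2020), 8885--8909.

\end{thebibliography}

\end{document}
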